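\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fI}{\mathfrak I}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}
\title{The values of epsilon multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The $\varepsilon$-multiplicity of Ulrich and Validashti is a limit for ideals and for a large class of reduced graded algebras, and it can be irrational. For ideals in local rings essentially of finite type over a field it takes only countably many values. We show that complete local rings behave differently. In every positive characteristic, each sufficiently large real number is the relative $\varepsilon$-multiplicity of a pair of reduced standard graded algebras, and ideals in normal complete local domains of dimension nine have uncountably many $\varepsilon$-multiplicities.
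\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the question of which real numbers are $\varepsilon$-multiplicities. Let $R$ be a Noetherian local ring with maximal ideal $m_R$, and let $A\subset B$ be a graded inclusion of standard graded $R$-algebras. In their work on integral dependence, Ulrich and Validashti \cite{UV} define
$$\varepsilon(A\mid B)=\limsup_n\frac{(\dim B-1)!}{n^{\dim B-1}}\,l_R\left(H^0_{m_R}(B_n/A_n)\right).$$
The $\varepsilon$-multiplicity $\varepsilon(I)$ of an ideal $I$ is the case $R[xI]\subset R[x]$. Cutkosky proved that $\varepsilon(I)$ is a limit when $R$ is analytically unramified \cite[Corollary 6.3]{C1}, and recently for every $R$ \cite{C2}. For graded algebras there is the following theorem of Das.

\begin{theorem*}[\cite{Das}]
If $R$ is excellent, $B$ is reduced, and no minimal prime of $B$ contracts to $m_R$, then $\varepsilon(A\mid B)$ is a finite limit.
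\end{theorem*}

Much less is known about the numbers obtained in this way. Cutkosky, H\`a, Srinivasan and Theodorescu \cite{CHST} found an irrational $\varepsilon$-multiplicity by relating it to volumes of divisors, and K\"uronya \cite{Kur} found a divisorial valuation of irrational volume. K\"uronya, Lozovanu and Maclean \cite{KLM} showed that volumes of Cartier divisors on projective varieties can be transcendental, but form a countable set. Ideals in local rings essentially of finite type over a field likewise have only countably many $\varepsilon$-multiplicities (Lemma \ref{countable}). Since the Hilbert--Samuel multiplicity depends only on a finite jet of the data, one might expect countability for all local rings. Our main result shows that it fails.

\begin{theorem*}[Theorems \ref{ideals} and \ref{algebras}]
Let $k$ be an algebraically closed field of characteristic $p>0$ which is not algebraic over $\mathbb F_p$.
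\begin{itemize}
\item[(i)] Ideals in nine-dimensional normal complete local domains with coefficient field $k$ have uncountably many distinct $\varepsilon$-multiplicities.
\item[(ii)] There is an integer $d$ such that every sufficiently large real number equals $\varepsilon(A\mid B)$ for some pair $A\subset B$ satisfying the hypotheses of Das's theorem, over a $d$-dimensional complete local ring with coefficient field $k$.
\end{itemize}
\end{theorem*}

Thus no arithmetic restriction holds for the limit in Das's theorem, and some $\varepsilon$-multiplicities of ideals do not come from any ring essentially of finite type over a field. Our construction uses the Frobenius map, and we do not know whether (i) holds in characteristic zero. We also do not know whether (ii) holds for ideals, or for all nonnegative real numbers.

The proof makes a multiplicity depend on all the coefficients of a power series $z\in k[[t]]$. In Section 2 we build a local domain from two recurrences of H\'enon type, by taking invariants of the shift. Because of Frobenius, the functions which vanish most efficiently along certain valuations involve arbitrarily many steps of the first recurrence. They therefore detect the escape rate of an orbit of the second recurrence (Section 3). Sections 4 and 5 turn this into statements about lengths.

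Several ideas come from elsewhere. Our ring is modelled on the Kato surface of a H\'enon map \cite{DO} and on Poincar\'e series at a cusp. That non-archimedean escape rates can encode an arbitrary itinerary was used by DeMarco and Ghioca \cite{DG} to obtain irrational local heights. The passage from volumes to ideals in a section ring follows \cite{CHST}. The last step of (ii) uses a theorem of Bourgain \cite{Bo}, in the form given in \cite{OSS}.

\section{A local domain defined by two recurrences}
Fix $k$ as above and $\theta\in k^\times$ which is not a root of unity. Let $O=k[[t]]$ and $K=k((t))$. Let $q\geq 2^{30}$ be an even power of $p$, and put $\tau=q^{-1/2}$. Define
$$\Phi(Z',Z'')=\left(\theta Z'(Z'-Z'')+tZ''^2,\ Z''(Z'-Z'')\right).$$
The \emph{size} $e(Z)$ of a vector, with respect to a valuation $v$, is minus the least value of its coordinates. If $v\geq0$ on $O$, then
\begin{equation}\label{Phi}
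2e(Z)-v(t)\leq e(\Phi(Z))\leq 2e(Z).
\end{equation}
Indeed, suppose that $e(Z)=0$ and that the second coordinate of $\Phi(Z)$ has value $>v(t)$. The first coordinate then has value $0$ if $v(Z'')>0$, and value $v(t)$ otherwise.

Let $\cA$ be the $O$-algebra generated by elements $U_n$ and pairs $Z_n$, for $n\in\mathbb Z$, subject to
$$U_{n+1}+U_{n-1}=U_n^q,\qquad Z_{n+1}+Z_{n-1}=\Phi(Z_n).$$
For each $i$ it is a polynomial ring in the six variables $U_i,U_{i-1},Z_i,Z_{i-1}$. Let $\gamma$ be the automorphism which increases indices by one. Let $\Lambda=O[Z_0,Z_1]$, and let $\deg_i$ be the degree on $\Lambda$ in which $Z_i$ has weight $1$ and $Z_{i-1}$ (equivalently, $Z_{i+1}$) has weight $2$. Then $\deg_{i\pm1}\leq2\deg_i$.

A Gauss valuation assigns to a polynomial in given variables the least value of its terms. We use the following four, for each $i$.
$$\begin{array}{c|c|c|c|c|c}
 &\text{on }K&U_i&U_{i-1}&Z_i&Z_{i-1}\\ \hline
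\nu_i&\text{trivial}&-1&-q&0&0\\
\chi_i&\text{trivial}&-1&-q&-2q&-4q\\
v_i&\ord_t&-1&-q&-3&-6\\
w_i&\ord_t&-q&(*)&-3&-6
\end{array}$$
Here $(*)$ means that the variable is $U_{i-1}-t^{-q^2}$, with value $-(1-\tau)q^2$. By induction, $\nu_i(U_n)=v_i(U_n)=w_i(U_n)/q=-q^{|n-i|}$. Since $q$ is a power of $p$, we also have
\begin{equation}\label{tube}
w_i\left(U_n-t^{-q^{i-n+1}}\right)=-(1-\tau)q^{i-n+1}\qquad(n<i).
\end{equation}

For a finite interval $I=[a,b]$ of integers, let $\cA_I=\cA[1/U_{a-1}U_{b+1}]$. It has the $\Lambda$-basis of monomials $m=U_{a-1}^{\alpha}U_{b+1}^{\beta}\prod_{n\in I}U_n^{e_n}$, with $\alpha,\beta\in\mathbb Z$ and $0\leq e_n<q$. Let $i\in I$. The $\nu_i$-initial form of $U_{i\pm n}$ is $U_{i\pm1}^{q^{n-1}}$ for $n\geq1$. By base $q$ expansion, the initial forms of the $m$ run exactly once through the basis monomials of $\cA_{\{i\}}$. Hence
\begin{equation}\label{orth}
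\nu_i\Big(\sum c_mm\Big)=\min_{c_m\neq0}\nu_i(m),\qquad \chi_i\Big(\sum c_mm\Big)=\min_{c_m\ne0}\left(\nu_i(m)-2q\deg_ic_m\right).
\end{equation}
Let $\cC_I$ be the completion of $\cA_I$ for $\min_{i\in I}\nu_i$. Extend $\nu_i$ and $\chi_i$ by (\ref{orth}), with an infimum in place of the minimum. Every $U_n$ with $n\notin I$ is a unit in $\cC_I$. So for $I\subset I'$ there are maps $\cC_{I'}\to\cC_I$, which preserve $\nu_i$ and $\chi_i$ for $i\in I$. The shift acts on $\cC=\varprojlim\cC_I$. The valuations $v_i,w_i$ extend by continuity to the elements with $\chi_i>-\infty$, and a termwise estimate gives
\begin{equation}\label{lower}
v_i(f)\geq\nu_i(f)/2,\qquad w_i(f)\geq(q-1)\nu_i(f)\qquad\text{if }\chi_i(f)\geq0.
\end{equation}
We define
$$R=\{f\in\cC\mid\gamma f=f,\ \chi_0(f)\geq0\}.$$
On $R$ our valuations do not depend on $i$, and we write $\nu,v,w$. Let $F^s=\{f\in R\mid\nu(f)\geq s\}$. If $f\in\cC$ has $\chi_i(f)\geq0$ for all $i$, and $\nu_i(f)\to\infty$ as $|i|\to\infty$, then the series $\mathrm P(f)=\sum_n\gamma^nf$ converges to an element of $R$.

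The elements
$$y_J=\lim_{L\to\infty}U_L^{-1}\prod_{J\leq n<L}U_n^{q-1},\qquad x_J=\lim_{L\to\infty}U_{-L}^{-1}\prod_{J\leq n<L}U_{-n}^{q-1}$$
of $\cC$ are substitutes for $1/U_J$ and $1/U_{-J}$. For $i<J$ we have $\nu_i(U_Jy_J-1)>0$, and for $i\geq J$ we have $\nu_i(y_J)\geq-q^{i-J+1}$. The same holds symmetrically for $x_J$. The product $\omega=x_Jy_J\prod_{|n|<J}U_n^{q-1}$ does not depend on $J\geq1$. It is $\gamma$-invariant, and $\nu_i(\omega)=q+1$ for all $i$.

\begin{proposition}\label{noeth}
$R$ is a complete Noetherian local domain with residue field $k$ and dimension at most $7$. The $R$-algebra $\bigoplus_sF^s$ is finitely generated.
\end{proposition}
\begin{proof}
Taking $\nu_0$-initial forms embeds $\gr R$ in the domain
$$\Lambda[U_0,U_{-1}^{\pm1},U_1^{\pm1}]/(U_0^q-U_1-U_{-1}).$$
For a monomial $m=U_0^eU_{-1}^{-\alpha}U_1^{-\beta}$ we have
$$\nu_0(m)=q(\alpha+\beta)-e,\quad \nu_1(m)=q^2\alpha+\beta-qe,\quad\nu_{-1}(m)=q^2\beta+\alpha-qe.$$
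Let $P$ be the span of the elements $cm$, with $c\in\Lambda$ and $0\leq e<q$, such that
$$\nu_{\pm1}(m)\geq\nu_0(m),\qquad 2q\deg_ic\leq\nu_i(m)\quad(i=-1,0,1).$$
Rewriting $U_0^q$ as $U_1+U_{-1}$ does not decrease $\nu_{\pm1}$, so $P$ is a ring. Applying (\ref{orth}) on $[-1,1]$ gives $\gr R\subset P$. The first condition reads $q\alpha\geq\beta+e$ and $q\beta\geq\alpha+e$. It forces $m=1$ or $\alpha,\beta\geq1$. Both inequalities are equalities only for $1$ and for the initial form of $\omega$, and then $c\in O$.

The $O$-algebra $P$ is finitely generated. Indeed, the terms with $\alpha+\beta\leq2$ span a finite module. If $\alpha+\beta\geq3$, then $\nu_1(m)+\nu_{-1}(m)\geq4\nu_0(m)$, so by symmetry we may suppose $\nu_{-1}(m)\geq2\nu_0(m)$. The condition on $\deg_{-1}$ is then redundant. The remaining conditions are linear inequalities in the exponents of $Z_0,Z_1,U_0,U_{-1},U_1$, where we now allow all $e\geq0$. So Gordan's lemma applies.

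Next let $cm$ be as in the definition of $P$, with $m$ different from $1$ and from the initial form of $\omega$. By base $q$ expansion, $m$ is the initial form of some $\vartheta=x_Jy_J\prod_{|n|<J}U_n^{e_n}$ with $0\leq e_n<q$, and $\nu_{\pm1}(\vartheta)=\nu_{\pm1}(m)$. Comparing with $\omega$, we get
$$\nu_i(\vartheta)=q+1+S_i,\qquad S_i=\sum_{|n|<J}(q-1-e_n)q^{|n-i|}.$$
Here $S_{i-1}+S_{i+1}\geq qS_i$, $S_{\pm1}\geq S_0$ and $S_{\pm1}\geq2$. It follows that $\nu_{\pm(i+1)}(\vartheta)\geq2\nu_{\pm i}(\vartheta)$ for $i\geq1$. Hence $\mathrm P(c\vartheta)\in R$. If $\nu_{\pm1}(m)>\nu_0(m)$, its initial form is $cm$. If, say, $\nu_1(m)=\nu_0(m)$, its initial form is $cm+c'm'$ with $\nu_1(m')>\nu_0(m')=\nu_{-1}(m')$. The product $cm\cdot c'm'$ is then a sum of terms of the first kind, so $cm$ satisfies a monic quadratic equation over $\gr R$.

Thus $P$ is integral over $\gr R$, and $\gr R$ is a finitely generated $O$-algebra by the Artin--Tate lemma. As $R$ is complete for the $F^s$ and $R/F^1=O$, it is a quotient of a power series ring over $O$, and $\bigoplus F^s$ is finitely generated. The part of $P$ of degree $<s$ has rank $O(s^6)$. So $l_R(R/m_R^s)=O(s^7)$.
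\end{proof}

Let $O'=O[[u,\zeta_0,\dots,\zeta_4]]$ and substitute
$$U_0=\frac1{tu},\quad U_1=\frac{\theta+\zeta_0}{(tu)^q},\quad Z_{-1}=(\zeta_1,\zeta_2),\quad Z_0=t^{-3}(1+\zeta_3,1+\zeta_4).$$
This embeds $\{f\in\cC_{\{0\}}\mid\chi_0(f)>-\infty\}$ in $O'[1/tu]$, and $\nu_0$ becomes the $u$-adic order. Each $U_n$ is a unit times $(tu)^{-q^{|n|}}$. If $\chi_0(f)\geq0$ and $\nu_0(f)\geq s$, then $f\in u^st^{\lceil s/2\rceil}O'$. In particular $R\subset O'$ and $m_RO'=tO'$. The normalization $\bar R$ also lies in $O'$.

\begin{lemma}\label{chart}
The ring $R$ has dimension $7$, and $v,w$ are divisorial valuations centred at $m_R$. Moreover:
\begin{itemize}
\item[(i)] There are $s_0>0$ and $T\in R$ such that $F^{is_0}=(F^{s_0})^i$ for all $i$, $v(T)=s_0$, $w(T)=qs_0$, and $T$ is a unit times $(tu)^{s_0}$ in $O'$.
\item[(ii)] There is a normal projective birational $\bar R$-scheme $X$ with a closed point $x$ such that $\hat\cO_{X,x}=O'$. The closures of the centres of $v$ and $w$ do not contain $x$.
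\end{itemize}
\end{lemma}
\begin{proof}
Let $\Theta=x_1y_1$, so that $\nu_i(\Theta)=q+1+(q-1)q^{|i|}$. For $a\in\cA$ and large $n$ we have $\mathrm P(\Theta^na)\in R$. It differs from $\Theta^na$ by an element with $\chi_0\geq0$ and $\nu_0\geq(q^2+1)n-O(1)$, whereas $\nu_0(\Theta^n)=2qn$. Taking $T=\mathrm P(\Theta^n)$ with $n$ large and sufficiently divisible gives (i).

We also see that $\mathrm P(\Theta^na)/\mathrm P(\Theta^n)$ tends to $a$ for $v_0$, for $w_0$, and $tu$-adically. Hence $v$ and $w$ have residual transcendence degree $6$ on the quotients of $R$ by their kernels. By Abhyankar's inequality the kernels are zero, $\dim R=7$, and $v,w$ are divisorial.

Adjoin to $R$ close approximations in $\mathrm{QF}(R)\cap O'$ of $u,\zeta_0,\dots,\zeta_4$. Let $X$ be the normalization of a projective closure, and let $x$ be the image of the closed point of $\operatorname{Spec}O'$. The map $\hat\cO_{X,x}\to O'$ is surjective. By excellence its source is a domain of dimension at most $7$, so it is an isomorphism. The approximation of $\zeta_1$ lies in $\cO_{X,x}$ and has value $-6$ for both $v$ and $w$.
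\end{proof}

\section{Comparison of two sections}
For $z\in O$, let $p_z$ be the $O$-point of $O'$ at which $\zeta_3=tz$ and the other coordinates vanish. It defines an orbit with $Z_{-1}=0$ and $Z_0=t^{-3}(1+tz,1)$. Let $e_n(z)$ be the size of $Z_n$ at $p_z$. By (\ref{Phi}), $2e_n-1\leq e_{n+1}\leq2e_n$ for $n\geq0$. We will show that $R$ detects the growth rate of $e_n(z)$. The first step is a reduction to one variable.

For $|i|<J$, define Gauss valuations on $\cA^J=K[U_J^{\pm1},U_{-J}^{\pm1},Z_J,Z_{-J}]$ as follows. The valuations $\bar\nu_i,\bar\chi_i,\bar v_i$ give $U_{\pm J}$ the value $-q^{J\mp i}$. They give $Z_{\pm J}$ the values $0$, $-2q\cdot2^{J\mp i}$ and $-2\cdot2^{J\mp i}$ respectively. The valuation $\bar w_i$ agrees with $\bar v_i$ on $Z_{\pm J}$, and
$$\bar w_i(U_J)=-q^{J-i+1},\qquad\bar w_i\left(U_{-J}-t^{-q^{J+i+1}}\right)=-(1-\tau)q^{J+i+1}.$$
The first two are trivial on $K$, and the last two extend $\ord_t$.

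\begin{lemma}\label{descent}
Every $f\in\cA_{[1-J,J-1]}$ satisfies an equation $f^n+f_1f^{n-1}+\dots+f_n=0$ with $f_d\in\cA^J$ and $\bar\nu_i(f_d)\geq d\,\nu_i(f)$ for all $d$ and $|i|<J$, and likewise for $\chi,v,w$.
\end{lemma}
\begin{proof}
The leading forms of $U_{\pm J}$ and $Z_{\pm J}$, for the degree $-\nu_0+\deg_0$, have no nontrivial common zero over $\bar K$. So these six elements are algebraically independent, and $f$ is integral over $\cA^J$. Take its minimal polynomial. It suffices to show that every extension of $\bar\nu_i$ to $\mathrm{QF}(\cA)$ is at least $\nu_i$ on $\cA_{[1-J,J-1]}$, and likewise for $\chi,v,w$. Since the values on $U_{\pm J}$ agree, we need only check this on the six variables defining each Gauss valuation.

We use a maximum principle. Let $b>1$ and $m_n>0$. Suppose that $b\epsilon_n\leq\max(\epsilon_{n-1},\epsilon_{n+1})$ and $m_{n\pm1}\leq bm_n$ for $|n|<J$, and that $\epsilon_{\pm J}\leq m_{\pm J}$. Then $\epsilon_n\leq m_n$ for all $n$. Otherwise, among the indices maximizing $\epsilon_n/m_n$ choose one with $\epsilon_n$ largest; one of its neighbours contradicts this choice.

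For $Z$, apply this with $b=2$, using (\ref{Phi}). For $\bar v_i$ and $\bar w_i$ take $\epsilon_n=e(Z_n)-1$ and $m_n=2\cdot2^{|n-i|}$. For $\bar\chi_i$ and $\bar\nu_i$ take $\epsilon_n=e(Z_n)$ and $m_n=c\,2^{|n-i|}$, with $c=2q$ and $c\to0$ respectively. For $U$ take $b=q$, $\epsilon_n=e(U_n)$ and $m_n=q^{|n-i|}$, except in the case of $\bar w_i$.

In that case let $U^0$ be the solution in $K$ with $U^0_i=0$ and $U^0_{i-1}=t^{-q^2}$. Its values satisfy the lower bounds given by $w_i$, including (\ref{tube}). In characteristic $p$ the difference $U-U^0$ is again a solution. Apply the principle to it, with $m_n=\max(q^{n-i+1},(1-\tau)q^{i-n+1})$.
\end{proof}

\begin{proposition}\label{key}
There is a constant $C$ with the following property. Suppose that $z_0,z_1\in O$, $j\geq1$ and $g\in\mathbb Q$ satisfy
$$e_j(z_0)\leq2^jg-1,\qquad e_n(z_1)=2^ng\quad(n\geq j).$$
Then there are an integer $2\le N\leq C^j$ and numbers $\sigma\in[C^{-j},q^{-2}]$ and $c_*\in[0,2+N\sigma]$ for which (a) and (b) below hold. Here $\varpi$ is the monomial valuation on $O'$ with weights $1$, $N-1$ and $N$ on $t$, $u$ and the $\zeta_a-\zeta_a(p_{z_0})$.
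\begin{itemize}
\item[(a)] If $f\in R$ and $n>0$ satisfy $\nu(f)\geq\sigma n$, $v(f)\geq n$ and $w(f)\geq2n$, then $\varpi(f)\geq c_*n$.
\item[(b)] There are positive integers $n',s$ with $\sigma n'\leq s\leq2\sigma n'$, and $f'\in t^{(q-1)s}F^s$, such that $v(f')\geq n'$, $w(f')\geq2n'$ and
$$\ord_t\left(\frac{f'}{(tu)^s}(p_{z_1})\right)+Ns\leq(c_*-C^{-j})n'.$$
\end{itemize}
\end{proposition}
\begin{proof}
Let $r$ be least with $2^r\geq100q^22^j$. For a multiple $h\geq r$ of $4$, put
$$\sigma=q^{-h},\qquad\lambda_i=\tfrac18(\tau/4)^{i+h},\qquad M=\tau\lambda_r/2.$$
Since $(2\tau)^{5/4}<\tau/4$ and $1/q<\tau/4$, we can choose $h=O(r)$ so that
\begin{equation}\label{choice}
5hq(2\tau)^{5h/4}\leq M,\qquad\sigma\leq M.
\end{equation}
Put $\eta=\sigma/(2^rM)\leq1/2$ and $N=\lceil10q/(\eta\sigma)\rceil$. Let $c_*$ be the largest number for which (a) holds. Elements $t^aT^b$ show that $c_*\leq2+N\sigma$.

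Put $g_0=g-2^{-j}$, so that $0<g_0\leq3$. As $N\geq3\cdot2^j$, the sizes of $Z_{j-1}$ and $Z_j$ for $\varpi$ are at most $2^jg_0$. Hence the sizes of $Z_J$ and $Z_{-J}$ for $\varpi$ are at most $2^Jg_0$ and $2^J$ when $J>j$. Fix $J$ large in terms of these parameters. Let
$$W=1/U_{-J},\qquad \mathbf x=W^{q^{-J}},\qquad\mathbf y=U_J^{-q^{-J}},\qquad\alpha_i=q^{i+1}.$$
We allow formal products with rational exponents, and extend valuations to them linearly. In Steps 1--4 the index $i$ satisfies $|i|<J$.

\emph{Step 1: reduction to one variable.} Choose $f$ and a rational $n$ as in (a) with $\varpi(f)\leq(c_*+\sigma2^{-r})n$. Replace $f$ by a long partial sum of its expansion in $\cC_{[1-J,J-1]}$. By (\ref{orth}) and (\ref{lower}), this preserves $\varpi(f)$ and the lower bounds for $\nu_i,\chi_i,v_i,w_i$. In Lemma \ref{descent}, some $f_d$ has $\varpi(f_d)\leq d\varpi(f)$. Replace $n$ by $dn$.

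Write a term of $f_d$ as an element of $K$ of order $cn$, times $(\mathbf x^a\mathbf y^b)^n$, times monomials in $Z_J$ and $Z_{-J}$ of degrees $Pn2^{-J}$ and $Qn2^{-J}$. Choose a term which minimizes
$$\Xi=c+N(a+b)-g_0P-Q,$$
and among such terms one with $a$ largest. Then $\Xi\leq c_*+\sigma2^{-r}$. The bounds for $\bar\nu_i$, $\bar\chi_i$ and $\bar v_0$ give
\begin{equation}\label{cone}
aq^i+bq^{-i}\geq\max\left(\sigma,\ 2q(P2^{-i}+Q2^i)\right),\qquad c+a+b\geq1.
\end{equation}
So $(N-2)(a+b)\leq N\sigma+2$. Together with (\ref{cone}) for $i=0,\pm1$, this yields
\begin{equation}\label{ab}
\sigma\leq a+b\leq(1+\eta)\sigma,\qquad a,b\geq\sigma/(2q),\qquad P+Q\leq\sigma/q.
\end{equation}

Collect the terms of $f_d$ which differ from the chosen one only in the power of $W$. They give a Laurent polynomial $G(W)$. Say that a nonzero root of $G$ has \emph{position} $\alpha$ if its order is $q^J\alpha$. By the Newton polygon, $G=G_1G_2$ over $K$, where $G_1$ is a polynomial whose roots have position $<N$, $\ord_tG_1(0)=cn$, and $G_2$ is monic of degree $anq^{-J}$ with all its nonzero roots of position $\geq N$. Put $F_1=G_1^{1/n}\mathbf x^a\mathbf y^b$. We claim that
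\begin{equation}\label{F1}
\bar v_i(F_1)\geq1+Q_i,\qquad\bar w_i(F_1)\geq2+Q_i,
\end{equation}
where $Q_i=Q$ for $i\geq0$ and $Q_i=0$ for $i<0$. For either valuation, if $\mathbf x$ has value $<N$, then $G_2$ has the same value as its leading monomial, and the bound is inherited from $f_d$. Otherwise the value of $F_1$ is at least $c+aN\geq5$.

\emph{Step 2: $c\geq2-M$.} Let
$$d(\alpha)=\frac{q^J}n\sum\max(0,\alpha'-\alpha),$$
the sum being over the positions $\alpha'$ of the roots of $G_1$. Put $\epsilon_i=2-c+d(\alpha_i)$. Consider a factor $1-W/W_0$ of $G_1$, with $W_0$ of position $\alpha'$. Its value for $\bar w_i$ is $-q^J\max(0,\alpha'-\alpha_i)$ if $\alpha'\neq\alpha_i$. If $\alpha'=\alpha_i$, its value is at most $\tau q^J\alpha_i$, and this root contributes at least $q^J\alpha_i/(2n)$ to $d(\alpha_{i-1})-d(\alpha_i)$. So (\ref{F1}) gives
$$\epsilon_i\leq2\tau(\epsilon_{i-1}-\epsilon_i)+2\sigma q^{|i|+1},\quad\text{whence}\quad\epsilon_i^+\leq2\tau\epsilon_{i-1}^++2q^{|i|+1-h}.$$
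The inequality $\bar v_{1-h}(F_1)\geq1$ gives $\epsilon_{-h}\leq2$. Iterate from $-h$ to $h/4$. As $\tau=q^{-1/2}$, each of the $5h/4$ error terms contributes at most $2q(2\tau)^{5h/4}$. Thus $2-c\leq\epsilon_{h/4}\leq M$ by (\ref{choice}).

\emph{Step 3: a function which exceeds the required bounds.} Let
$$F_2=t^{2+M}(\mathbf{xy})^{\sigma/2}\prod_{|n|\leq h}\left(1-Wt^{-q^J\alpha_n}\right)^{\lambda_n/(q^J\alpha_n)}.$$
For $\bar w_i$, the $n$-th factor has value $\tau\lambda_n$ if $n=i$, value $0$ if $n<i$, and value at least $-\lambda_n$ if $n>i$. The product therefore has value at least $\tau\lambda_i/2$ for $|i|\leq h$, and $0$ for $i>h$. It always has value at least $-1/4$, for both $\bar v_i$ and $\bar w_i$. Also $\bar v_i(\mathbf y^{\sigma/2})=q^{-i-h}/2$, $\bar w_i(\mathbf y^{\sigma/2})=q^{1-i-h}/2$ and $M2^{r+h}\leq1/2$. Considering $i<-h$, $-h\leq i\leq r$ and $i>r$ in turn, we find
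\begin{equation}\label{F2}
\bar v_i(F_2)\geq1+M2^{r-i},\qquad\bar w_i(F_2)\geq2+M2^{r-i}.
\end{equation}

\emph{Step 4: combining the two.} Put
$$F_3=(t^{-Q}F_1)^{1-\eta}F_2^\eta,\qquad P'=(1-\eta)\max\left(P,\sigma/(4q^2)\right).$$
Since $\eta M2^r=\sigma\geq Q+3P'$, the bounds (\ref{F1}) and (\ref{F2}) give
\begin{equation}\label{F3}
\bar v_i(F_3)\geq1+3P'2^{-i},\qquad\bar w_i(F_3)\geq2+3P'2^{-i}.
\end{equation}
The term of $F_3$ of lowest order in $W$ is $\mathbf x^{a'}\mathbf y^{b'}$ times a coefficient of order $c'$, where
$$(a',b',c')=(1-\eta)(a,b,c-Q)+\eta(\sigma/2,\sigma/2,2+M).$$
By (\ref{cone}) and (\ref{ab}),
\begin{equation}\label{inner}
a'q^i+b'q^{-i}\geq2qP'2^{-i},\qquad a'q^i+b'q^{-i}>a'+b'\quad\text{if }i\neq0.
\end{equation}
Step 2 gives $2+M+N\sigma\leq\Xi+3M$. Hence
\begin{equation}\label{gain}
c'-gP'+N(a'+b')\leq\Xi-\frac{\sigma2^{-j}}{8q^2}+3\eta M\leq c_*-\sigma2^{-r}.
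\end{equation}

\emph{Step 5: returning to $R$.} Choose $n'$ which clears all denominators, and put $s=(a'+b')n'$. Expand $F_3^{n'}$ into terms $(\mathbf x^\alpha\mathbf y^{b'})^{n'}$. Discard those for which $\alpha q^i+b'q^{-i}>1/2$ for all $|i|<J$. A discarded term has $\bar w_i\geq\bar v_i+(q-1)n'/2$, so (\ref{F3}) survives. Every remaining term has $\alpha\leq q/\sigma$ and a coefficient of order at least $n'/2$. The lowest term remains.

Multiply the result by the $P'n'2^{-J}$-th power of a coordinate of $Z_J$ which has size $2^Jg$ at $p_{z_1}$. Write the product as an element of $\cA$ times $U_{-J}^{-N_1}U_J^{-N_2}$, with $N_1\leq n'q^{1-J}/\sigma$ and $N_2=b'n'q^{-J}$. Replace this last factor by $x_J^{N_1}y_J^{N_2}$, and call the result $F\in\cC$.

For $|i|<J$ the replacement changes neither values nor initial forms. By (\ref{tube}), (\ref{F3}) and (\ref{inner}),
\begin{equation}\label{final}
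\chi_i(F)\geq0,\quad v_i(F)\geq n',\quad w_i(F)\geq2n',\quad\nu_i(F)>s=\nu_0(F)\ \text{ if }i\neq0.
\end{equation}
For $i\geq J$ we have $\nu_i(F)\geq n'q^i(a'-b'q^{1-2J})$. For $i\leq-J$ we have $\nu_i(F)\geq n'q^{-i}(b'-2q^{2-2J}/\sigma)$. As $J$ is large, both bounds are at least $n'\sigma q^{|i|-1}/4$. The factor involving $Z_J$ has $\deg_i\leq P'n'2^{|i|}$. So by (\ref{lower}), the inequalities (\ref{final}) hold for all $i$.

Let $f'=\mathrm P(F)$. It is divisible by $t^{(q-1)s}$, since $(q-1)s\leq n'/2$. It has the same $\nu_0$-initial form as $F$, so $f'/(tu)^s$ has order $(c'-gP')n'$ at $p_{z_1}$. Now (b) follows from (\ref{gain}).
\end{proof}

We next produce many pairs $z_0,z_1$. A \emph{ball} is a coset $z+t^nO\subset O$. Its \emph{children} are the cosets of $t^{n+1}O$ which it contains.

\begin{lemma}\label{tree}
There is a family $\mathfrak B$ of balls, with a function $j\colon\mathfrak B\to\mathbb Z_{>0}$, such that $O\in\mathfrak B$ and the following holds. Each $\Delta\in\mathfrak B$ has distinct children $\Delta_0,\Delta_1,\ldots\in\mathfrak B$ with $j(\Delta_i)=j(\Delta)+i+1$. It also contains a point $z_1$ such that Proposition \ref{key} applies to $z_1$ and any $z_0\in\Delta_i$, with $j=j(\Delta_i)$.
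\end{lemma}
\begin{proof}
Write the points of $\Delta$ as $z_\Delta+t^ns$. We maintain the following condition: for $j=j(\Delta)$ and some integer $e$,
$$t^eZ_j\equiv(\varphi_1,\varphi_2)\pmod{tO[s]},$$
where $\varphi_2\in k[s]$ has degree one and $\varphi_1-\theta\varphi_2\in k^\times$. This holds for $O$, with $j=1$ and $(\varphi_1,\varphi_2)=(\theta s+1,s)$.

In the recurrence for $Z_{n+1}$, the term $Z_{n-1}$ has size at most $2e(Z_n)-3$, so it does not affect what follows. By induction,
$$t^{2^ie}Z_{j+i}\equiv H_i\cdot(\theta^i\varphi_1,\varphi_2)\pmod t,$$
where $H_i$ is a product of powers of the $\theta^{i'}\varphi_1-\varphi_2$ with $i'<i$. Since $\theta$ is not a root of unity, the polynomials $\theta^i\varphi_1-\varphi_2$ have degree one and distinct zeros $s_i$, none of which is a zero of $\varphi_2$.

Let $\Delta_i$ be given by $s=s_i+ts'$. There, both coordinates of $t^{2^ie}Z_{j+i}$ reduce to some $c\in k^\times$. Their difference is $t\varphi(s')$ modulo $t^2$, with $\varphi$ of degree one. Hence
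$$t^{2^{i+1}e-1}Z_{j+i+1}\equiv c\,(\theta\varphi+c,\varphi)\pmod t.$$
This is our condition for $\Delta_i$, and it gives $e_{j+i+1}(z_0)\leq2^{i+1}e-1$ on $\Delta_i$. Let $z_1$ correspond to the zero of $\varphi_2$. Then $e_{j+i}(z_1)=2^ie$ for all $i$.
\end{proof}

We let $\mathfrak B$ consist only of the balls constructed in this proof. Let $\Sigma$ be the set of $z$ such that every ball containing $z$ lies in $\mathfrak B$. It is closed in $O$ and meets every member of $\mathfrak B$.

\section{Limits for jets along a section}
\begin{lemma}\label{divisor}
Let $X$ be a normal projective birational scheme over a normal complete local domain. Let $v_1,\dots,v_r$ be divisorial valuations with value group $\mathbb Z$, centred at the maximal ideal, and let $d_1,\dots,d_r$ be positive integers. There are a normal projective modification $Y\to X$, which is an isomorphism away from the closures of the centres, and an effective Cartier divisor $D$ supported over these closures, such that
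$$H^0(Y,I\cO_Y(-mD))=\{f\in H^0(X,I\cO_X)\mid v_a(f)\geq v_a(I)+md_a\text{ for all }a\}$$
whenever $m\geq0$ and $I\cO_X$ is invertible.
\end{lemma}
\begin{proof}
Repeatedly blowing up the centre of a divisorial valuation eventually makes it a divisor \cite[Theorem 5.2]{Art}. So we obtain a normal model $X'$ on which the $v_a$ are prime divisors $E_a$. Let $Y$ be the normalized blow up of the fractional ideal $\mathcal F=\cO_{X'}(\sum d_aE_a)$, and write $\mathcal F\cO_Y=\cO_Y(D)$. If $f$ lies in the right side, then $f\mathcal F^m\subset I\cO_{X'}$ by normality, so $f$ lies in the left side. The converse is seen at the generic points of the $E_a$.
\end{proof}

Let $I=t^{(q-2)s_0}(t^{s_0}F^{s_0}+TR)$ and $a_0=t^{(q-2)s_0}T$. Then $IO'=a_0O'$. By (\ref{lower}), $v(I)=(q-1)s_0$ and $w(I)=2(q-1)s_0$. Blow up $I$ and $m_R$ on the scheme $X$ of Lemma \ref{chart}, and normalize. Then apply Lemma \ref{divisor} to $v,w$, with coefficients $1,2$. None of this changes the local ring at $x$. We obtain $Y$ and $D$ with $x\notin D$, and the $p_z$ are closed subschemes of $Y$ through $x$.

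Write $I\cO_Y=\cO_Y(A)$, and fix $b$ with $m_R^b\cO_Y\subset\cO_Y(-D)$. Choose $L_0$ very ample, with $L_0-D$ and $L_0-2D$ globally generated. Put $L=3L_0$, and identify $\cO_Y(L)$ with an ideal sheaf. For $i,l,m\geq0$ let
$$M(i,l,m)=H^0(Y,iA+lL-mD)\subset\bar R.$$
By Lemma \ref{divisor},
\begin{equation}\label{Mi}
M(i,0,m)=\{f\in H^0(Y,iA)\mid v(f)\geq\tilde m,\ w(f)\geq2\tilde m\},\quad\tilde m=m+(q-1)s_0i.
\end{equation}

Let $\mathfrak p_z\subset O'$ be the ideal of $p_z$, and let $\beta$ be a generator of $\cO_Y(L)$ at $x$. Division by $a_0^i\beta^l$ defines a map from $M(i,l,m)$ to $O'/\mathfrak p_z^l$, a free $O$-module of rank $\rho_l=\binom{l+5}6$. For $m=0$ this map is onto, because $L$ is very ample. So its cokernel is killed by $t^{bm}$. Let $\psi(i,l,m;z)$ be the length of the cokernel, and let $M_z(i,l,m)$ be the kernel. Then
\begin{equation}\label{lengths}
l_R\left(\frac{M_z(i,l,0)}{M_z(i,l,m)}\right)=l_R\left(\frac{M(i,l,0)}{M(i,l,m)}\right)-\psi(i,l,m;z).
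\end{equation}
For a ball $\Delta$ put $\psi(i,l,m;\Delta)=\min_{z\in\Delta}\psi(i,l,m;z)$.

Fix a nonprincipal ultrafilter on $\mathbb N$, and write $\operatorname{Lim}$ for limits along it. For a point or a ball $*$, define
\begin{align*}
V_0(*)&=\operatorname{Lim}_n\,n^{-9}\sum_{i+l<n}\psi(i,l,n-i-l;*),\\
V_\kappa(*)&=\operatorname{Lim}_n\,n^{-9}\sum_{l\leq n,\ i\leq n+l}\psi(\kappa i,\kappa l,\kappa(n+l);*)\qquad(\kappa\geq1).
\end{align*}
The corresponding sums of $l_R(M(i,l,0)/M(i,l,m))$ are $O(n^9)$, since $\bigoplus M(i,l,0)$ is a finitely generated $R$-algebra of dimension $9$.

Fix one of these functions $V$. If $\Delta'$ is a child of $\Delta$, put $\mu(\Delta')=V(\Delta')-V(\Delta)\geq0$.

\begin{proposition}\label{potential}
There is a constant $C>1$, depending on $V$, such that the following hold.
\begin{itemize}
\item[(i)] If $z-z'\in t^NO$, then $|V(z)-V(z')|\leq C/N$ and $|V(z)-V(z+t^NO)|\leq C/N$.
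\item[(ii)] If $\Delta\neq O$, then $\sum\mu(\Delta')\leq\mu(\Delta)$, where $\Delta'$ runs over the children of $\Delta$.
\item[(iii)] If $\Delta'\in\mathfrak B$ and $\Delta'\neq O$, then $\mu(\Delta')\geq C^{-j(\Delta')}$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Let $l'=\lceil bm/N\rceil$. Then $\mathfrak p_z^{l+l'}\subset\mathfrak p_{z'}^l+t^{bm}O'$. So the cokernel for $z'$ is a quotient of the cokernel of $M(i,l,m)\to O'/(\mathfrak p_z^{l+l'},t^{bm})$. Thus
$$\psi(z')\leq\psi(z)+bm(\rho_{l+l'}-\rho_l).$$
The last term is $O(n^7/N+n^6)$, and there are $O(n^2)$ summands.

(ii) The length $\psi(z)$ is the least order at $z$ of the maximal minors of the map to $O'/\mathfrak p_z^l$. These minors lie in $O[[tz]]$. Given finitely many balls, a general $k$-linear combination $G$ of finitely many minors has Gauss value $\psi(\Delta)$ on each of these balls $\Delta$. By Weierstrass preparation, we may treat the linear factors of $G$ separately.

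Let $\Delta=z+t^NO$. A root $z'$ with $\ord(z'-z)\geq N$ contributes $1$ to the increase of $\psi$ from the parent of $\Delta$ to $\Delta$. It contributes at most $1$ to the increase from $\Delta$ to one of its children, and $0$ for the other children. The remaining roots contribute $0$ for all children. This proves the inequality for each $\psi$, and hence for $V$.

By (i) and (ii), if $z$ lies in the child $\Delta'$ of $\Delta$, then $V(z)-V(\Delta)$ is the sum of $\mu$ over the balls $\Delta''$ with $z\in\Delta''\subset\Delta'$. Consequently,
\begin{equation}\label{tail}
V(z)-V(\Delta)\leq N\mu(\Delta')+C/N\qquad\text{for all }N\geq1.
\end{equation}

(iii) Let $\Delta$ be the parent of $\Delta'$, and put $j=j(\Delta')$. Take $z_0\in\Delta'$ and $z_1\in\Delta$ as in Lemma \ref{tree}. We use the notation of Proposition \ref{key}, and write $C_0$ for its constant. Raising $f'$ to a power, we may assume that $s=i_0s_0$. Put $m_0=n'-(q-1)s\geq n'/2$. Then $f'\in M(i_0,0,m_0)$ by (\ref{Mi}). Let $c$ be the order of $f'/a_0^{i_0}$ at $p_{z_1}$. By (b),
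\begin{equation}\label{c}
c\leq(c_*-C_0^{-j})n'-(N+q-2)s.
\end{equation}
For small $\delta>0$, consider the triples with
$$|i/m-i_0/m_0|\leq\delta,\qquad\delta/2\leq l/m\leq\delta.$$
We estimate $\psi$ for these triples. We write $E$ for any error of the form $O(N\delta m/\sigma)+o(m)$, where the first implied constant is independent of $j$. Note that $i_0/m_0\geq\sigma/s_0$.

Let $e=\lfloor\min(m/m_0,i/i_0)\rfloor$. The module $M(i,l,m)$ contains
$$f'^{\,e}a_0^{i-ei_0}t^{b(m-em_0)}H^0(Y,lL).$$
Multiplication by an element of $O'$ is triangular on $O'/\mathfrak p_{z_1}^l$, with its value at $p_{z_1}$ on the diagonal. Hence
$$\psi(i,l,m;z_1)\leq\rho_l(cm/m_0+E).$$

Now let $f\in M(i,l,m)\subset M(i,0,m)$. Multiply it by a fixed nonzero element of the conductor of $\bar R$ in $R$. We may then apply (a) with $n=\min(\tilde m,is_0/\sigma)$, which is at least $(1-O(\delta/\sigma))mn'/m_0$. This gives $\varpi(f)\geq c_*mn'/m_0-E$. We have $\varpi(a_0)=(N+q-2)s_0$ and $\varpi(\beta)=O(N)$. So by (\ref{c}),
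$$\varpi\left(f/a_0^i\beta^l\right)\geq cm/m_0+C_0^{-j}m-E.$$
The coefficients of the image of $f$ in $O'/\mathfrak p_{z_0}^l$ satisfy the same bound, up to a loss of $Nl$. Therefore
$$\psi(i,l,m;z_0)\geq\rho_l(cm/m_0+C_0^{-j}m-E).$$

Take $\delta$ to be a small fixed multiple of $C_0^{-j}\sigma/N$. Then $\psi(z_0)-\psi(\Delta)\geq\rho_lC_0^{-j}m/2$ for these triples when $m$ is large. The sum defining $V$ contains at least a constant times $\delta^2n^2$ such triples, all with $m\geq n/2$. All other triples satisfy $\psi(z_0)\geq\psi(\Delta)$. Thus $V(z_0)-V(\Delta)\geq C_1^{-j}$ for a constant $C_1$. Now apply (\ref{tail}) with $N=\lceil2CC_1^j\rceil$, and enlarge $C$.
\end{proof}

\begin{lemma}\label{values}
The function $V$ is not constant on any nonempty open subset of $\Sigma$. Moreover, $V(\Sigma)$ carries a probability measure which, for some $\alpha>0$, gives mass $O(\epsilon^\alpha)$ to every interval of length $\epsilon$.
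\end{lemma}
\begin{proof}
Let $\Delta\in\mathfrak B$ with $\Delta\neq O$. By Proposition \ref{potential}(iii), $V>V(\Delta)$ on $\Sigma\cap\Delta$. By (ii), $\mu(\Delta_i)\to0$. So by (\ref{tail}), the infimum of $V$ on $\Sigma\cap\Delta$ is $V(\Delta)$. This proves the first assertion.

Let $\Delta^\flat$ be whichever of $\Delta_0,\Delta_1$ has smaller $\mu$, so that $\mu(\Delta^\flat)\leq\mu(\Delta)/2$. Say that $\Delta$ \emph{splits} if $\mu(\Delta^\flat)\geq C^{-3}\mu(\Delta)$. In that case one of the first $Q=\lceil4C^3\rceil$ children, say $\Delta^\sharp$, has $\mu(\Delta^\sharp)\leq\mu(\Delta^\flat)/4$.

Starting from a fixed ball in $\mathfrak B$ other than $O$, consider the paths which go from $\Delta$ to $\Delta^\flat$, or alternatively to $\Delta^\sharp$ if $\Delta$ splits. After $r$ splitting steps and $r'$ other steps, we have $j\leq Qr+2r'+O(1)$ and $\mu=O(C^{-3r'})$. By (iii), $r'\leq Qr+O(1)$. So every path splits infinitely often, and its $r$-th splitting has $j=O(r)$. The paths are therefore indexed by $\{\flat,\sharp\}^{\mathbb N}$, and each determines a point of $\Sigma$.

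Along a path, $\mu$ at least halves at each step. Suppose that two paths first separate at their $r$-th splitting $\Delta$. Then $V-V(\Delta)$ is at least $\mu(\Delta^\flat)$ at one endpoint, and at most $2\mu(\Delta^\sharp)\leq\mu(\Delta^\flat)/2$ at the other. The two values differ by at least $C_2^{-r}$, for a constant $C_2$. Hence the image of the uniform measure on $\{\flat,\sharp\}^{\mathbb N}$ has the required property.
\end{proof}

\section{Epsilon multiplicities}
Let $Y_z$ be the blow up of $Y$ along $p_z$, with exceptional divisor $E_z$, and put $H=L-E_z$. As $Y$ is regular along $p_z$,
$$M_z(i,l,m)=H^0(Y_z,iA+lH-mD).$$
The divisors $A$ and $L_0-E_z$ are globally generated, and $2L_0-E_z$ is very ample. So $H$, $H-D$ and $H-2D$ are very ample.

\begin{theorem}\label{ideals}
Ideals in nine-dimensional normal complete local domains with coefficient field $k$ have uncountably many distinct $\varepsilon$-multiplicities.
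\end{theorem}
\begin{proof}
Fix $z\in\Sigma$. There is a $\kappa\geq1$ such that the multigraded section ring of $\kappa A$, $\kappa H$, $\kappa(H-D)$ and $\kappa(H-2D)$ is generated in total degree one. For $A$ alone, this follows from finite generation. Any other nonempty subset of the four divisors embeds $Y_z$ in a product of projective spaces, and Serre vanishing applies there.

Write $[i,l,m]=M_z(\kappa i,\kappa l,\kappa m)$, and let
$$S=\bigoplus_{0\leq i\leq s}[i,s,s]\,\xi^i\eta^s.$$
This is a normal standard graded $\bar R$-algebra of dimension $9$, graded by $s$. Choose $0\neq h\in[0,1,0]$. Let $\fa$ be the ideal of $S$ generated by
$$G_1=h\,m_R^{b\kappa}\bigoplus_{i\leq1}[i,0,0]\,\xi^i\eta\qquad\text{and}\qquad G_2=h\bigoplus_{i\leq2}[i,1,2]\,\xi^i\eta^2.$$
Since $G_1S_1\subset G_2$, the part of $\fa^n$ of degree $n+l$ is $G_1^{n-l}G_2^l$ for $0\leq l\leq n$, and $G_2^nS_{l-n}$ for $l\geq n$. Consider the ideal
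$$\mathfrak b_n=h^n\bigoplus_{l\geq0,\ i\leq n+l}[i,l,n+l]\,\xi^i\eta^{n+l}.$$
It contains $\fa^n$, and the two agree for $l\geq n$ by the choice of $\kappa$. The quotient has finite length. Also $\mathfrak b_n$ is saturated with respect to the homogeneous maximal ideal. In degrees $<n$ this holds because $S$ is a domain, and in the other degrees because $H-D$ is globally generated. So $\mathfrak b_n$ is the saturation of $\fa^n$.

Let $\mathfrak c_n=h^n\bigoplus_{l\leq n,\ i\leq n+l}[i,l,0]\,\xi^i\eta^{n+l}$. Then $\bigoplus_n(G_1\oplus G_2)^n\subset\bigoplus_n\mathfrak c_n$ is an inclusion of standard graded $\bar R$-algebras whose quotient in degree one has finite length. Hence $l_R(\mathfrak c_n/(G_1\oplus G_2)^n)$ is eventually a polynomial in $n$ with rational coefficients. (Filter by the powers of the ideal generated by the smaller algebra, as in the proof of finiteness in \cite{Das}.) We have
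$$l_R(\mathfrak b_n/\fa^n)=l_R\left(\mathfrak c_n/(G_1\oplus G_2)^n\right)-\sum_{l\leq n,\ i\leq n+l}l_R\left([i,l,0]/[i,l,n+l]\right).$$

Let $\hat S$ be the completion of $S$ at its homogeneous maximal ideal. It is a normal domain by excellence, so $\varepsilon(\fa\hat S)$ is a limit \cite[Corollary 6.3]{C1}. By (\ref{lengths}),
$$\varepsilon(\fa\hat S)\in9!\,V_\kappa(z)+c_\kappa+\mathbb Q,$$
where $c_\kappa$ does not depend on $z$.

If there were only countably many $\varepsilon$-multiplicities, then $\Sigma$ would be a countable union of closed sets, on each of which some $V_\kappa$ is constant. By Baire's theorem, one of these sets would have nonempty interior in $\Sigma$. This contradicts Lemma \ref{values}.
\end{proof}

Let $S$ be a complete local domain of dimension $d>0$ with coefficient field $k$. A \emph{divisorial filtration} on $S$ is a family
$$\fI_n=\{f\in S\mid v_a(f)\geq nd_a\text{ for all }a\},$$
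with $v_a$ and $d_a$ as in Lemma \ref{divisor}. Its multiplicity $e(\fI)=\lim d!\,l_S(S/\fI_n)/n^d$ exists by \cite{C1}.

\begin{lemma}\label{filtration}
Let $\fI$ and $\fI'$ be divisorial filtrations on $S$ and $S'$.
\begin{itemize}
\item[(i)] There is a divisorial filtration $\fI''$ on $S\hat\otimes_kS'$ such that $\fI''_1$ contains $\fI_1$ and $\fI'_1$, and $e(\fI'')=e(\fI)e(\fI')$.
\item[(ii)] If $\fq\subset\fI_1$ is $m_S$-primary, there are standard graded domains $A\subset B$ over the normalization of $S$ with $\dim B=d+1$ and $\varepsilon(A\mid B)=e(\fq)-e(\fI)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $o=\min_av_a/d_a$, and define $o'$ similarly. Choose topological $k$-bases of $S$ and $S'$ adapted to $o$ and $o'$. Let $o''$ be the order function on the tensor product for which the product basis is adapted, with the values added. Put $\fI''_n=\{o''\geq n\}$. Counting basis elements gives $e(\fI'')=e(\fI)e(\fI')$.

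Expanding in one basis at a time shows that $o''$ is the minimum of the tensor products of the $v_a/d_a$ and the $v'_b/d'_b$. The graded ring of each such product is a tensor product of domains over $k$. So it is a domain, of transcendence degree $\dim S+\dim S'$. Each product is therefore a divisorial valuation, and its value group contains $1$. Thus $\fI''$ is divisorial.

(ii) Normalizing changes the colengths by $O(n^{d-1})$, so we may assume that $S$ is normal. Lemma \ref{divisor} gives $Y$ and $D$ with $\fI_n=H^0(Y,-nD)$. Choose $L$ very ample such that $B=\bigoplus H^0(Y,nL)$ is standard graded and $L+D$ is globally generated. Let $h$ be a section of $L+D$ which does not vanish on any prime divisor in the closed fibre, and put $A_n=h^n\fq^n$.

The module $B_n/h^n\fI_n$ embeds in the sections of $nL$ over the divisor of $h^n$. As $Y$ is normal, this divisor has no associated point in the closed fibre. Hence $H^0_{m_S}(B_n/A_n)\cong\fI_n/\fq^n$.
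\end{proof}

We will use the following form of Bourgain's theorem \cite{Bo}, proved in \cite{OSS}. Let $m$ be a compactly supported probability measure on $\mathbb R$ which gives mass $O(\epsilon^\alpha)$ to intervals of length $\epsilon$, where $0<\alpha\leq1$. If $r>1/\alpha$, then the Fourier transform of the $r$-fold multiplicative convolution of $m$ is $O(|\xi|^{-\delta})$ for some $\delta>0$.

\begin{theorem}\label{algebras}
There are $d$ and $c$ with the following property. Every real number $\geq c$ equals $\varepsilon(A\mid B)$ for some reduced standard graded algebras $A\subset B$ over a $d$-dimensional complete local ring with coefficient field $k$, such that no minimal prime of $B$ contracts to the maximal ideal.
\end{theorem}
\begin{proof}
Let $\cT_z$ be the completion of $\bigoplus_{i,l}M_z(i,l,0)\xi^i\eta^l$ at its homogeneous maximal ideal. It is a normal domain of dimension $9$. Let $\fI_{z,n}$ be the ideal generated by the $M_z(i,l,\max(0,n-i-l))\xi^i\eta^l$.

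This is a divisorial filtration. Indeed, let $E$ be a component of $D$, with coefficient $d_E$. The corresponding valuation sends $f\xi^i\eta^l$ to $d_E(i+l)$ plus the order of the section $f$ along $E$, and the condition is that its value be at least $nd_E$. By (\ref{lengths}),
\begin{equation}\label{eI}
e(\fI_z)=c_0-9!\,V_0(z),
\end{equation}
where $c_0$ does not depend on $z$.

Let $\fq_z\subset\fI_{z,1}$ be generated by $m_R^b$, $M_z(1,0,0)\xi$ and $M_z(0,1,0)\eta$. The divisors $A$ and $H$ and the invertible sheaf $m_R\cO_{Y_z}$ are globally generated. So the integral closure of $\fq_z^n$ contains all terms with $i+l\geq n$. Since $m_RO'=tO'$, it also contains the terms in $M_z(i,l,0)\cap m_R^{bn}M(i,l,0)$. Its colength is therefore at most
$$\sum_{i+l<n}l_R\left(M(i,l,0)/m_R^{bn}M(i,l,0)\right)=O(n^9).$$
Thus $\fq_z$ is primary to the maximal ideal, and the integers $e(\fq_z)$ are bounded independently of $z$.

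By (\ref{eI}), Lemma \ref{values} and Bourgain's theorem, the set of products $e(\fI_{z_1})\cdots e(\fI_{z_r})$ carries a probability measure with power Fourier decay, for some $r$. A sufficiently high additive convolution power of this measure has a continuous density. So for some $r'$, the sums of $r'$ such products contain an interval.

Put $d=9r$. Let $\mathcal E$ be the set of values $\varepsilon(A\mid B)$ for pairs as in the statement with $\dim B=d+1$. Lemma \ref{filtration}, applied with the sum of the ideals $\fq_{z_a}$, gives
$$e(\fq_{z_1})\cdots e(\fq_{z_r})-e(\fI_{z_1})\cdots e(\fI_{z_r})\in\mathcal E.$$
The set $\mathcal E$ is closed under addition: take the fibre product of the two local rings over $k$, and the direct sums of the algebras in positive degrees. It contains $1$, the $\varepsilon$-multiplicity of the maximal ideal of a power series ring.

Add $r'$ of the displayed numbers. The sum of their first terms is an integer, bounded by a fixed integer $m_0$. By adding copies of $1$ we can make this sum equal to $m_0$. Hence $\mathcal E$ contains an interval of positive length. Being closed under addition, it contains a half-line.
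\end{proof}

\section{Applications}
The next lemma is the local analogue of the countability theorem of \cite{KLM}.

\begin{lemma}\label{countable}
The $\varepsilon$-multiplicities of ideals in local rings essentially of finite type over a field form a countable set, even when the field is allowed to vary.
\end{lemma}
\begin{proof}
Write the ring as $S_P$, with $S$ of finite type over a field. The algebra $S$, the prime $P$ and the ideal descend to a finitely generated subfield. The resulting local ring maps flatly to $S_P$, and its maximal ideal generates $PS_P$. So the dimension and the relevant lengths are unchanged. There are only countably many such data over finitely generated fields, up to isomorphism.
\end{proof}

\begin{corollary}
In every positive characteristic, there is an ideal in a normal complete local domain whose $\varepsilon$-multiplicity is not that of any ideal in any local ring essentially of finite type over a field. It can be chosen to be a noncomputable real number.
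\end{corollary}
\begin{proof}
Both excluded sets are countable, so Theorem \ref{ideals} applies.
\end{proof}

\begin{corollary}
In every positive characteristic, the multiplicities of divisorial filtrations on nine-dimensional normal complete local domains form a set of positive Hausdorff dimension.
\end{corollary}
\begin{proof}
This follows from (\ref{eI}), Lemma \ref{values} and the mass distribution principle.
\end{proof}

\end{document}
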